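# Piercing cross-intersecting translates in the Euclidean plane

Claude

*Autonomous unpublished manuscript*

**Abstract**

Suppose that finitely many translates of a convex domain are colored with at least two colors, and that any two translates of different colors meet. In 2015, extending a question of V. Dol'nikov, J. Jerónimo-Castro, A. Magazinov and P. Soberón conjectured that three points pierce all the translates outside one color class. They verified this for circular discs, and four points are known to suffice in general. In this paper we prove the conjecture for every centrally symmetric convex domain, that is, in every normed plane, and also for triangles.

## 1. Introduction

A *convex domain* is a compact convex subset of $E^2$ with interior points. B. Grünbaum [3] asked whether every family of pairwise intersecting translates of a convex domain $K$ can be *pierced* by three points, meaning that each member contains one of them. He proved this when $K$ is centrally symmetric. In 2000, R.N. Karasev [6] proved it in general.

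Let $\mathcal F_1,\dots,\mathcal F_k$, $k\ge2$, be nonempty finite families of translates of $K$. We call them *cross-intersecting* if any two translates from different families meet. In 2011, V. Dol'nikov [8] asked whether, for $k=3$, one of the families can always be pierced by three points. J. Jerónimo-Castro, A. Magazinov and P. Soberón [4] answered this affirmatively for centrally symmetric domains and for triangles, and proposed a stronger statement.

Let $\pi_k(K)$ be the least number $p$ with the following property: for any $k$ cross-intersecting families of translates of $K$, there is an index $m$ such that $\bigcup_{i\ne m}\mathcal F_i$ can be pierced by $p$ points.

**Conjecture ([4]).** *For every convex domain $K$ and every $k\ge2$ we have $\pi_k(K)\le3$.*

The table shows what has been known about it.

| $K$ | $k$ | Bound for $\pi_k(K)$ | Source |
|---|---|---|---|
| a circular disc | any | 3 | [4] |
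| of constant width, or within Banach–Mazur distance 1.1178 of a disc | 2 | 3 | Gomez-Navarro and Roldán-Pensado [2] |
| arbitrary | any | 9 | [2] |
| arbitrary | any | 4 | Martínez-Sandoval and Roldán-Pensado [7] |

In particular, the best bound for general centrally symmetric domains was four, even for two families. Our result is the following.

**Theorem.** *If $K$ is a centrally symmetric convex domain or a triangle, then*
$$\pi_k(K)\le 3$$
*for every $k\ge2$.*

**Remark 1.** *The number three cannot be lowered. There are pairwise intersecting congruent discs that two points do not pierce* [3], *and one may take every $\mathcal F_i$ to be such a family.*

**Remark 2.** *The theorem settles the conjecture for centrally symmetric domains and for triangles only. For arbitrary convex domains both the conjecture and Dol'nikov's question remain open.*

**Remark 3.** *The equalization step in Assertion III comes from C. Zong's work* [9] *on simultaneous packing and covering. He moves an inscribed affinely regular hexagon continuously until two of its ratios agree, and changes to a second construction when the hexagon fits the domain badly. We also start from an affinely regular hexagon. When it fits badly, we rotate a pair of strips until their widths agree (Assertion III). The reduction to strips, through one-dimensional statements like Lemma 1, was used earlier in* [4], [2] *and* [7].

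## 2. Several Basic Lemmas

Write $\mathcal F_i=\{K+\mathbf x:\mathbf x\in X_i\}$, and put
$$X=\bigcup_iX_i,\qquad Y_m=\bigcup_{i\ne m}X_i.$$
The families are cross-intersecting exactly when $X_i-X_j\subset K-K$ for $i\ne j$. A point $\mathbf p$ lies in $K+\mathbf x$ exactly when $\mathbf x\in\mathbf p-K$. So our task is to cover some $Y_m$ by three translates of $-K$.

For a linear functional $f$ and a compact set $Y$, let $w_f(Y)=\max_Yf-\min_Yf$.

**Lemma 1.** *Let $f_1,f_2,f_3$ be linear functionals with $w_{f_i}(K)\le2h_i$, and define*
$$e_i=\max\{0,\ \tfrac12w_{f_i}(X)-h_i\}.$$
*For each $j$ there is an index $m$ such that*
$$w_{f_j}(Y_m)\le2(h_j-e_j)\quad\text{and}\quad w_{f_i}(Y_m)\le2(h_i+e_i),\quad i=1,2,3.$$
*In particular, $e_j\le h_j$.*

**Proof.** The last three inequalities hold for every $m$, and so does the first if $e_j=0$. Suppose that $e_j>0$. The largest and the smallest value of $f_j$ on $X$ differ by $2h_j+2e_j>2h_j$, so they are attained in the same set $X_m$. On $Y_m$, the functional $f_j$ differs from each of these two values by at most $2h_j$. This confines it to an interval of length $2h_j-2e_j$. ∎

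From now on, $C$ is a convex domain symmetric about the origin and $B$ is the unit disc. We write
$$\mathbf u(\alpha)=(\cos\alpha,\sin\alpha),\qquad h(\alpha)=\max_{\mathbf p\in C}\langle\mathbf u(\alpha),\mathbf p\rangle.$$

**Lemma 2.** *After a linear transformation, $B\subset C$ and there are angles*
$$\frac\pi2\ge\theta_1\ge\theta_2\ge\theta_3\ge0,\qquad\theta_1+\theta_2+\theta_3=\pi,$$
*such that $h(-\theta_2)=h(0)=h(\theta_1)=h(\theta_1+\theta_3)=1$.*

**Proof.** Make $B$ the ellipse of largest area in $C$. By John's theorem ([5], see also [1]) there are points $\mathbf u(\alpha_i)\in\partial C$ and weights $\lambda_i>0$ such that $\sum\lambda_i\mathbf u(\alpha_i)\otimes\mathbf u(\alpha_i)$ is the identity. Hence $\sum\lambda_i\mathbf u(2\alpha_i)=\mathbf 0$. By Carathéodory's theorem, the origin is in the convex hull of three of the points $\mathbf u(2\alpha_i)$, with repetitions allowed. Modulo $\pi$, the three corresponding angles $\alpha_i$ are separated by gaps of size at most $\pi/2$. At each of them $h=1$. A rotation and a reflection give the stated order. ∎

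We call these three directions the *contact directions*. Suppose that $\alpha$ lies in a gap of size $\theta$, at distance $\psi$ from one of its ends. The supporting lines belonging to the two ends give
$$h(\alpha)\le\cos\psi+\tan\frac\theta2\,\sin\psi\le1+\psi\tan\frac\theta2.\tag{1}$$

**Lemma 3.** *Let $x_1,x_2,x_3$ be linear functionals with sum zero, any two of them independent, and let $H=\{|x_1|,|x_2|,|x_3|\le1\}$. A compact set $Y$ with $w_i=w_{x_i}(Y)$ can be covered by three translates of $H$ in each of the following cases:*

(i) *$w_1\le2$ and $3w_1+w_2+w_3\le12$;*

(ii) *$w_1,w_2,w_3\le3$ and $w_1+w_2+w_3\le8$.*

**Proof.** (i) With $z=(x_2-x_3)/2$ we have $H=\{|x_1|\le1,\ |z|+|x_1|/2\le1\}$. In the coordinates $(x_1,z)$, the hexagon contains a rectangle with sides $w_1$ and $2-w_1/2$. The set $Y$ lies in a rectangle with sides $w_1$ and $(w_2+w_3)/2\le3(2-w_1/2)$. Three translates in a row cover it.

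(ii) The numbers $\sum\max_Yx_i$ and $b=-\sum\min_Yx_i$ have sum at most $8$. Replacing $Y$ by $-Y$ if necessary, we may assume that $b\le4$. On $Y$ the coordinates $y_i=x_i-\min_Yx_i$ lie in $[0,3]$ and have sum $b$. If $b<3$, adding $3-b$ to $y_1$ keeps it in $[0,3]$. So we may assume that $3\le b\le4$.

A point of $Y$ whose largest coordinate is $y_1$ satisfies $1\le y_1\le3$ and $0\le y_2,y_3\le b/2$. It therefore lies in the translate of $H$ with center $(2,\ b/2-1,\ b/2-1)$. Permuting the coordinates gives the other two translates. ∎

In the next two lemmas $(x,y)$ are orthonormal coordinates, and we assume that
$$B\cup[-\sigma,\sigma]^2\subset C,\qquad s=1-\sigma\in[0,\tfrac3{10}],\qquad\rho=\min\{s,\tfrac15\}.\tag{2}$$

**Lemma 4.** *If $\rho/5\le z\le1$, then every axis-parallel rectangle with half-sides*
$$u=1-z,\qquad v=1+z+\rho/2$$
*can be covered by three translates of $C$.*

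**Proof.** Let $R(a,b)=[-a,a]\times[-b,b]$. By the symmetry of (2), it is enough to treat $R(u,v)$. There are two ways to cover it.

- If $R(u,v/3)\subset C$, we use three translates in a column.
- If $R(u,\beta)\cup R(\frac12,\gamma)\subset C$ and $\beta+\gamma\ge v$, we cover a band at the top by one translate, and the left and right halves of the remainder by two more.

Suppose that $z\ge1/10$. Then $v\le1.1+z\le3\sqrt{z(2-z)}$, by concavity and the cases $z=1/10$ and $z=1$. So $R(u,v/3)\subset B$.

Suppose that $1/40\le z\le1/10$. The disc allows $\beta=\sqrt{z(2-z)}$ and $\gamma=\sqrt3/2$. As $\rho\le\min\{5z,1/5\}$, it suffices to have
$$\sqrt{z(2-z)}\ge1-\frac{\sqrt3}2+z+\min\Big\{\frac{5z}2,\frac1{10}\Big\}.$$
At $z=1/40,\ 1/25,\ 1/10$, the left side is at least $0.222,\ 0.28,\ 0.43$, and the right side is at most $0.2215,\ 0.274,\ 0.334$. Concavity gives the inequality on both intermediate intervals.

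Finally, suppose that $z<1/40$. Then $s=\rho<1/8$. If $z\ge s$, we have $R(u,v/3)\subset[-\sigma,\sigma]^2$. If $z<s$, the convex hull of $(\pm1,0)$, $(0,\pm1)$ and $(\pm\sigma,\pm\sigma)$ allows $\beta=z\sigma/s$ and $\gamma=1-s/(2\sigma)$. Then
$$\beta+\gamma-v=\frac{z(1-2s)}s-\frac s{2\sigma}-\frac s2\ge\frac3{20}-\frac1{14}-\frac1{16}>0.\qquad∎$$

**Lemma 5.** *Let $r=1+0.7\rho$, and let $p,q\ge s$ with $p+q=1$. Then the set*
$$\{(x,y):\ |x|\le r,\ |y|\le r,\ px+qy\ge-\sigma\}$$
*can be covered by three translates of $C$.*

**Proof.** Put $a=r-\sigma=s+0.7\rho$, so that $a\le1.7s$ and $a\le0.44$. The translate $C+(a,a)$ contains $[a-\sigma,r]^2$. We show that the remaining points with $x\le y$ lie in $B+(-\sigma,1-\sigma)$. Those with $y\le x$ then lie in $B+(1-\sigma,-\sigma)$, by symmetry.

For such a point let $\xi=x+\sigma$ and $\eta=y+\sigma$. Then $|\xi|\le a$ and $\eta\ge\xi$, and $p\xi+q\eta\ge0$. Considering the two signs of $\xi$, we get $\eta\ge s|\xi|$. Hence
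$$1-\sqrt{1-\xi^2}=\frac{\xi^2}{1+\sqrt{1-\xi^2}}\le\frac{a|\xi|}{1.7}\le s|\xi|\le\eta.$$

On the other side, $\eta-1\le1-s+0.7\rho$. The function
$$(s+0.7\rho)^2+(1-s+0.7\rho)^2$$
of $s$ is convex on $[0,\frac15]$ and on $[\frac15,\frac3{10}]$. Its values at $0,\frac15,\frac3{10}$ are $1,\ 0.9992,\ 0.8992$, so it never exceeds $1$. Thus $\eta-1\le\sqrt{1-a^2}\le\sqrt{1-\xi^2}$, and $\xi^2+(\eta-1)^2\le1$. ∎

**Lemma 6.** *Let $F(x,y,c)=x^2+2cxy+y^2+c^2$. The set $\{(x,y,c):|c|<1,\ F\le1\}$ is convex. Moreover, the function*
$$3\sqrt{(1-c^2)(1-u^2)}-cu$$
*is concave on $|c|<1$, $|u|\le1$.*

**Proof.** For $|c|<1$, the inequality $F\le1$ says that
$$\begin{pmatrix}1&-c&x\\-c&1&y\\x&y&1\end{pmatrix}$$
is positive semidefinite, which is a convex condition. For $x=u$ it is equivalent to $-cu-S\le y\le-cu+S$, where $S=\sqrt{(1-c^2)(1-u^2)}$. Therefore $S-cu$ and $S+cu$ are concave, and so is $2(S-cu)+(S+cu)$. ∎

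## 3. A Proof for the Theorem

The problem is affinely invariant, so we place $C$ as in Lemma 2 and put
$$c=\cos\theta_1\in[0,\tfrac12].$$
The strips in the contact directions bound a regular hexagon when $c=1/2$, and a square when $c=0$. Three ranges of $c$ are treated in Assertions I–III, and triangles in Assertion IV.

**Assertion I.** *If $c\ge2/5$, then some $Y_m$ can be covered by three translates of $C$.*

**Proof.** Here $60^\circ\le\theta_1<66.5^\circ$ and $56.7^\circ<\theta_2\le\theta_1$. So each of the directions $0,\pm\pi/3$ is within $6.5^\circ$, or less than $0.114$ radians, of a contact direction. Since $\tan(\theta_1/2)\le\sqrt{3/7}<0.655$, inequality (1) gives $h<1.08$ in these three directions.

Define
$$x_j(\mathbf p)=\frac2{\sqrt3}\langle\mathbf u(2\pi j/3),\mathbf p\rangle,\qquad j=1,2,3.$$
The hexagon $H$ of Lemma 3 is then inscribed in $B$, and $|x_j|\le5/4$ on $C$.

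Apply Lemma 1 with $f_j=x_j$ and $h_j=5/4$. Renumber so that $e=e_1$ is the largest of the $e_j$. The widths of some $Y_m$ satisfy
$$w_1\le\frac52-2e,\qquad w_2,w_3\le\frac52+2e.$$
If $e\le1/4$, Lemma 3(ii) applies. If $e>1/4$, Lemma 3(i) applies. Since $H\subset C$, Assertion I follows. ∎

**Assertion II.** *If $1/5\le c\le2/5$, then some $Y_m$ can be covered by three translates of $C$.*

**Proof.** We use only translates of $B$. Let
$$\mathbf n_1=\mathbf u(\theta_1),\qquad\mathbf n_2=\mathbf u(\pi),\qquad\mathbf n_3=\mathbf u(\theta_1+\theta_3).$$
Take the oblique coordinates $x=\langle\mathbf n_1,\cdot\rangle$ and $y=\langle\mathbf n_2,\cdot\rangle$. As $\langle\mathbf n_1,\mathbf n_2\rangle=-c$, we have $B=\{F(x,y,c)\le1\}$.

Apply Lemma 1 with $f_j=\langle\mathbf n_j,\cdot\rangle$ and $h_j=1$. Write
$$\tau=5c-1\in[0,1],\qquad r=1.1+0.07\tau,\qquad e=\max\{e_1,e_2\}.$$

*Case 1: $e\ge r-1$.* By symmetry we may assume that $e=e_1$. After a translation, some $Y_m$ lies in
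$$|x|\le u,\quad|y|\le2-u,\qquad\text{where }u=1-e\in[0,2-r].$$
The coordinates $x$ and $z=(y+cx)/\sqrt{1-c^2}$ are orthonormal, and $|z|\le(2-u+cu)/\sqrt{1-c^2}$ on $Y_m$. Hence three unit discs in a row cover $Y_m$, provided that
$$2-u+cu\le3\sqrt{(1-c^2)(1-u^2)}.\tag{3}$$

By Lemma 6, it suffices to verify (3) at the four vertices
$$(c,u)=(0.2,\,0),\quad(0.4,\,0),\quad(0.2,\,0.9),\quad(0.4,\,0.83)$$
of the parameter region. The first two are clear. At the other two, the left side equals $1.28$ and $1.502$, and the right side exceeds $1.281$ and $1.533$.

*Case 2: $e<r-1$.* Use Lemma 1 with $j=3$. After a translation, some $Y_m$ lies in $|x|,|y|\le r$, and $w_{f_3}(Y_m)\le2$. Reflecting in the origin if necessary, we may assume that $f_3\ge-1$ on $Y_m$.

Since $\pi-\theta_1\le\theta_1+\theta_3\le2\theta_1$, the vector $\mathbf n_3$ lies between the unit vectors
$$\mathbf u(\pi-\theta_1)=\mathbf n_1+2c\,\mathbf n_2\qquad\text{and}\qquad\mathbf u(2\theta_1)=2c\,\mathbf n_1+\mathbf n_2.$$
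So it is a combination of them with nonnegative coefficients whose sum is at least $1$. Consequently $\max\{x+2cy,\ 2cx+y\}\ge-1$ on $Y_m$. The points of $Y_m$ with $x\le y$ therefore satisfy
$$-r\le x\le y\le r,\qquad2cx+y\ge-1.\tag{4}$$

Define eight points, depending affinely on $\tau$, by the following table of $(x,y)$-coordinates.

| | $\tau=0$ | $\tau=1$ |
|---|---|---|
| $\mathbf r$ | $(1.1,\ 1.1)$ | $(1.17,\ 1.17)$ |
| $\mathbf q$ | $(-0.41,\ 1.1)$ | $(-0.35,\ 1.17)$ |
| $\mathbf v$ | $(-1.1,\ 1.1)$ | $(-1.17,\ 1.17)$ |
| $\mathbf g$ | $(-1.1,\ -0.57)$ | $(-1.17,\ -0.08)$ |
| $\mathbf d$ | $(-0.72,\ -0.72)$ | $(-0.56,\ -0.56)$ |
| $\mathbf w$ | $(0.1,\ 0.1)$ | $(0.1,\ 0.1)$ |
| $\mathbf a$ | $(0.47,\ 0.47)$ | $(0.63,\ 0.63)$ |
| $\mathbf b$ | $(-0.76,\ 0.26)$ | $(-0.5,\ 0.33)$ |

At $\mathbf g$ and $\mathbf d$, the function $2cx+y+1$ takes the values
$$-(0.01-0.022\tau+0.028\tau^2)\qquad\text{and}\qquad-0.008-0.064\tau(1-\tau).$$
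Both are negative, so the region (4) lies in the quadrilateral $\mathbf{rvgd}$. The segment $\mathbf{qw}$ divides this quadrilateral into the triangle $\mathbf{rqw}$ and the pentagon $\mathbf{qvgdw}$.

The next table gives the exact values of $F$ at the relevant differences.

| | $c=1/5$ | $c=2/5$ |
|---|---|---|
| $\mathbf r-\mathbf a$ | 0.99256 | 0.97648 |
| $\mathbf q-\mathbf a$ | 0.98954 | 0.98864 |
| $\mathbf w-\mathbf a$ | 0.36856 | 0.94652 |
| $\mathbf q-\mathbf b$ | 0.98570 | 0.98890 |
| $\mathbf v-\mathbf b$ | 0.74696 | 0.86426 |
| $\mathbf g-\mathbf b$ | 0.95738 | 0.99676 |
| $\mathbf d-\mathbf b$ | 0.98632 | 0.99842 |
| $\mathbf w-\mathbf b$ | 0.75016 | 0.46250 |

All entries are below $1$. By Lemma 6, for every $\tau\in[0,1]$ the triangle lies in $B+\mathbf a$ and the pentagon lies in $B+\mathbf b$.

Interchanging $x$ and $y$ preserves $B$, fixes $\mathbf a$, and takes $\mathbf b$ to a point $\mathbf b'$. Thus $B+\mathbf a$ and $B+\mathbf b'$ cover the points of $Y_m$ with $y\le x$. This proves Assertion II. ∎

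**Assertion III.** *If $c\le1/5$, then some $Y_m$ can be covered by three translates of $C$.*

**Proof.** Let $\Psi=\pi/2-\theta_1$. Then $\Psi\le\arcsin(1/5)<0.202$ and $\Psi\le\theta_3<51^\circ$. Consider the continuous function
$$g(\psi)=h(-\psi)-h(\pi/2-\psi),\qquad0\le\psi\le\Psi.$$
Since $h\ge1$ and $h(0)=h(\theta_1)=1$, we have $g(0)\le0\le g(\Psi)$. So there is a $\psi$ for which
$$h(-\psi)=h(\pi/2-\psi)=:W.$$

Take $\mathbf u(-\psi)$ and $\mathbf u(\pi/2-\psi)$ as the directions of the $x$-axis and the $y$-axis. Let $\sigma$ be the largest number with $[-\sigma,\sigma]^2\subset C$. Then $1/\sqrt2\le\sigma\le1$, so (2) holds. We claim that
$$W\le1+\rho/4.\tag{5}$$

If $\Psi=0$, then $W=1$. Otherwise the two axes lie in the gaps of sizes $\theta_2$ and $\theta_3$, and (1) gives
$$W-1\le\psi\tan\frac{\theta_2}2,\qquad W-1\le(\Psi-\psi)\tan\frac{\theta_3}2.$$
By the convexity of the cotangent,
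$$W-1\le\frac{\Psi}{\cot(\theta_2/2)+\cot(\theta_3/2)}\le\frac\Psi2\tan\frac{\pi-\theta_1}4<0.101\cdot0.48<\frac1{20}.$$
This proves (5) when $s\ge1/5$.

Now let $s<1/5$. Let $\chi\le\theta_3$ be the larger of the angles between the $y$-axis and the two ends of its gap, and put $t=\tan\chi$. The supporting lines at these ends give
$$W\le\frac1{\cos\chi}\le1+\frac{t^2}2,\qquad\sigma(\cos\chi+\sin\chi)\le1.$$
As $\sigma>4/5$, the second inequality implies that $\sin2\chi<9/16$. Since $2\chi<102^\circ$, it follows that $t<0.31$. Therefore
$$s\ge1-\frac{\sqrt{1+t^2}}{1+t}\ge\frac{t-t^2/2}{1+t}\ge2t^2\ge4(W-1),$$
and (5) is proved.

Some vertex of $[-\sigma,\sigma]^2$ lies on $\partial C$. Reversing the axes as necessary, we may assume that it is $(\sigma,\sigma)$. Let $px+qy=\sigma$ be a supporting line there, with $p,q\ge0$ and $p+q=1$. Since $(1,0),(0,1)\in C$, we have $p,q\le\sigma$, and hence $p,q\ge s$.

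Apply Lemma 1 with
$$f_1=x,\quad f_2=y,\quad f_3=px+qy,\qquad h_1=h_2=1+\rho/4,\quad h_3=\sigma,$$
and let $e=\max\{e_1,e_2\}$.

If $e\ge0.45\rho$, some $Y_m$ lies in an axis-parallel rectangle with half-sides $1+\rho/4\mp e$. Lemma 4 applies with $z=e-\rho/4\in[\rho/5,1]$.

If $e<0.45\rho$, we use $j=3$. After a translation, some $Y_m$ lies in $|x|,|y|\le1+0.7\rho$, and $w_{f_3}(Y_m)\le2\sigma$. Reflecting in the origin if necessary, we have $f_3\ge-\sigma$ on $Y_m$, and Lemma 5 applies. This proves Assertion III. ∎

**Assertion IV.** *If $K$ is a triangle, then some $Y_m$ can be covered by three translates of $-K$.*

**Proof.** Choose linear functionals $x_1,x_2,x_3$ with sum zero such that the translates of $-K$ are the sets
$$\{x_1\ge a_1,\ x_2\ge a_2,\ x_3\ge a_3\},\qquad a_1+a_2+a_3=-1.$$
Thus a set lies in such a translate whenever its three coordinates have lower bounds whose sum is at least $-1$.

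Apply Lemma 1 with $f_j=x_j$ and $h_j=1/2$, renumbered so that $e_1$ is the largest of the $e_j$. The widths of some $Y=Y_m$ satisfy $2w_1+w_2+w_3\le4$. Let $[l_i,r_i]$ be the smallest interval containing $x_i(Y)$, and translate $Y$ so that $l_1=0$. Choose $a_2,a_3$ with $a_2+a_3=-1$ and
$$2a_2+r_3-l_2=2a_3+r_2-l_3.$$
The common value is $(w_2+w_3)/2-1\le1-w_1$.

The points of $Y$ with $x_2\ge a_2$ and $x_3\ge a_3$ have the lower bounds $0,a_2,a_3$, so they lie in one translate. The points with $x_2<a_2$ satisfy
$$x_1\ge-a_2-r_3,\qquad x_2\ge l_2,\qquad x_3\ge-w_1-a_2.$$
These bounds have sum at least $-1$, so those points lie in a second translate. In the same way, the points with $x_3<a_3$ lie in a third. ∎

Assertions I–III cover all centrally symmetric domains. Together with Assertion IV they prove the theorem.

## 4. Two Further Remarks

**Remark 4.** *In metric terms, the main case of the theorem reads as follows. Let $X_1,\dots,X_k$, $k\ge2$, be nonempty sets in a normed plane, such that points of different sets are at distance at most $2$. Then the union of all but one of the sets can be covered by three closed unit balls. Finiteness is not needed, since the sets are bounded and Lemma 1 applies to their closures.*

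**Remark 5.** *The intersection hypothesis enters only through Lemma 1, for three functionals that depend on $K$ alone. So for every centrally symmetric domain and every triangle there are three directions with the following property. If any two translates of different colors have a common transversal line in each of these directions, then all translates outside one color class can be pierced by three points.*
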